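\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}

\begin{document}

\title{\bfseries Universality of the Gumbel law\\ for longest edges in proximity graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
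A proximity graph is hereditary if an edge survives the deletion of any other vertices. We prove that for every non-trivial hereditary proximity graph which is local and invariant under similarities, the longest edge over a stationary Poisson process in $\RR^d$ has Gumbel fluctuations as the intensity tends to infinity, and that the locally longest edges converge to a Poisson process. No tail asymptotics, no geometric regularity, and no information on the clustering of long edges are assumed. The scale of the fluctuations is given by the least volume of a region whose emptiness forces an edge, and the longest edge is accompanied by a hole of such an optimal shape. For local scale-invariant graphs which are not hereditary, we show that the Gumbel law follows from a weak law of large numbers, and that under exponential tail bounds it always holds outside a set of intensities of logarithmic density zero. The results cover empty region graphs, Delaunay graphs of all orders, creek-crossing graphs, Yao graphs, the sphere of influence graph, and the Urquhart graph.
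\end{abstract}

\section{Introduction and main results}

\subsection{Introductory notes}

In a proximity graph, two points are joined unless other points stand in their way. The length of the longest edge is the communication range needed to build such a network, and it is a classical object of extreme value theory in stochastic geometry. Gumbel limits have been established model by model: by Henze \cite{Henze} for nearest-neighbour distances, by Penrose \cite{Penrose} for the minimal spanning tree, and by Wan and Yi \cite{WanYi} for the planar Gabriel graph. Recently, Sambale, Schulte, and Th\"ale \cite{SST} obtained a quantitative Gumbel law for a large class of empty region graphs. For the longest Delaunay edge, probabilistic bounds are given in \cite{Arkin}.

These limit theorems rest on a computation. In \cite{SST}, for instance, two points at distance $r$ are joined with probability exactly $e^{-\gamma tr^d}$, where $t$ is the intensity, and geometric estimates show that long edges do not cluster. General Poisson approximation theorems such as \cite{BSY,Chenavier,Otto} lead to a Gumbel law once similar input has been supplied. In particular, one needs to control the ratio of two nearby tail probabilities, and this is normally done by evaluating the tail up to a factor $1+o(1)$. When an edge can be destroyed by the joint action of several points, even the exponential order of the tail may be unknown.

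The present paper shows that no computation is needed. The Gumbel law is a consequence of invariance, heredity, and locality alone. The proof has three steps. First, scale invariance turns a change of the length threshold into a change of the intensity. Second, the probability of a local event is, up to an explicit factor, a power series in the intensity with non-negative coefficients. By convexity, its exponential order therefore determines its logarithmic derivative. We apply this to the event that a cluster of long edges begins in a given cube, so that the clusters never have to be understood. Third, heredity guarantees that the exponential order exists. We prove this by a large deviation argument, which also shows that the extremes of every such graph are produced by empty regions of minimal volume.

Several ingredients are classical. The convexity argument is the one behind the monotone density theorem. Representing a cluster by its first element is standard in Poisson approximation, see \cite{AGG,BMP}. Small dilations of a Poisson process were used by Sznitman \cite{Sznitman} to prove deconcentration of an extreme eigenvalue. Our large deviation argument uses Hoeffding's averaging device for $U$-statistics and is related to \cite{ES} and to the theory of independent sets in graphons \cite{HR}. The resulting shape theorem is in the spirit of Kendall's problem on large cells \cite{HRS}.

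\subsection{Proximity graphs}\label{sec:graphs}

Throughout, $d\ge2$. We write $\vol$ for Lebesgue measure, $B^d(x,r)$ for the closed ball with centre $x$ and radius $r$, $\kappa_d:=\vol(B^d(0,1))$, and $Q:=[0,1)^d$. A \emph{configuration} is a locally finite set $\omega\subset\RR^d$, identified with its counting measure. By $\eta_t$ we denote a stationary Poisson process with intensity $t>0$, and by $\PP_t$ its law. An event is \emph{local} if it depends only on the points in some fixed bounded set. The letter $C$ stands for finite constants which do not depend on the intensity.

A \emph{graph rule} $\cG$ assigns to each configuration $\omega$ a set $\cG(\omega)$ of edges $[xy]$ with distinct endpoints $x,y\in\omega$. We always assume that the set of all $(x,y,\omega)$ with $[xy]\in\cG(\omega\cup\{x,y\})$ is measurable, and that $\cG$ commutes with translations and dilations. Fix $y_0:=(1/2,0,\ldots,0)$ and $x_0:=-y_0$, and put
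\[
A:=\{\omega:[x_0y_0]\in\cG(\omega\cup\{x_0,y_0\})\},\qquad A_R:=\{\omega:\omega\cap B^d(0,R)\in A\}.
\]
Our main object is the class (G1) of all rules with the following properties.
\begin{itemize}
\item[(i)] \emph{Isotropy.} $\cG$ commutes with rotations.
\item[(ii)] \emph{Heredity.} $[xy]\in\cG(\omega)$ if and only if $[xy]\in\cG(\omega')$ for every finite $\omega'\subseteq\omega$ containing $x$ and $y$.
\item[(iii)] \emph{Locality.} For some $R\ge1$ one has $\PP_s(A_R)\le(1+O(s^{-4}))\PP_s(A)$ as $s\to\infty$.
\item[(iv)] \emph{Non-triviality.} $0<\PP_s(A)<1$ for some $s>0$.
\end{itemize}
Heredity says that an edge is present unless some finite forbidden pattern occurs. Locality is automatic for rules of bounded range, that is, if $A=A_R$ for some $R$.

\begin{example}[Forbidden pattern graphs]
Take any measurable family of finite subsets of $B^d(0,R)$ which is invariant under the isometries preserving $\{x_0,y_0\}$. Join $x$ and $y$ if, after a similarity taking $(x,y)$ to $(x_0,y_0)$, the other points contain no member of the family. Unless it is trivial, this rule belongs to (G1). Patterns consisting of a single point give the isotropic empty region graphs.
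\end{example}

\begin{example}[Relay graphs]\label{ex:relay}
Fix $p\in(1,\infty]$ and $k\in\NN$. Join $x$ and $y$ unless there is a path from $x$ to $y$ through at most $k$ other points whose vector of step lengths has $\ell^p$-norm less than $\|x-y\|$. This rule has bounded range and belongs to (G1). For $k=1$, the cases $p=2$ and $p=\infty$ are the Gabriel graph and the relative neighbourhood graph. For $p=\infty$ and general $k$ one obtains the creek-crossing graphs of \cite{HNS}.
\end{example}

\begin{example}[Delaunay graphs]\label{ex:Del}
Fix $k\in\NN_0$. Join $x$ and $y$ if some open ball or open half-space with $x$ and $y$ on its boundary contains at most $k$ points. This is the Delaunay graph of order $k$. Its range is unbounded, but it belongs to (G1), see Section \ref{sec:examples}.
\end{example}

\begin{example}[Minimal spanning forest]\label{ex:MSF}
Join $x$ and $y$ unless they are linked by a path all of whose steps are shorter than $\|x-y\|$. Here neither the range nor the size of the patterns is bounded. This rule also belongs to (G1), see again Section \ref{sec:examples}.
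\end{example}

A second class (G2) requires neither isotropy nor heredity. Fix $k\in\NN_0$. For $0\le j\le k$ let $T_j$ be a Borel set of tuples $\tau=(x,y,z_1,\ldots,z_j)$ of distinct points, at least one $T_j$ having positive measure. To each $\tau\in T_j$ attach, in a jointly measurable way, a Borel set $S(\tau)$ of finite volume. We assume that the sets $T_j$ are invariant and $S$ is equivariant under translations and dilations, and that for some constant $\alpha$,
\begin{equation}\label{eq:fat}
S(\tau)\cup\{x,y,z_1,\ldots,z_j\}\subseteq B^d\Big(\frac{x+y}2,\alpha\,\vol(S(\tau))^{1/d}\Big).
\end{equation}
A tuple $\tau\in T_j$ of points of $\omega$ is \emph{vacant} if $S(\tau)$ contains no further point of $\omega$. Two points are joined if they are the first two entries of a vacant tuple.

\begin{example}[Graphs of class (G2)]
The case $k=0$ contains all graphs considered in \cite{SST}, and the lower bound on $\vol(S(x,y)\setminus S(u,v))$ assumed there is not needed. It also contains the Yao graphs, for which $S(x,y)$ is the part of $B^d(x,\|x-y\|)$ lying in the same cone as $y$, for a fixed finite family of cones with apex $x$.

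The sphere of influence graph joins $x$ and $y$ if their nearest-neighbour balls meet. Here the $z_i$ are the nearest neighbours and $S(\tau)$ is the union of the two balls. The planar Urquhart graph, which is not hereditary, is obtained by deleting the longest side of every Delaunay triangle. Here $z_1,z_2$ are the apices of the triangles adjacent to $[xy]$ and $S(\tau)$ is the union of their circumdiscs.
\end{example}

\subsection{Main results}

A \emph{window} is a bounded Borel set $W\subset\RR^d$ with $\vol(W)>0$ and $\vol(\partial W)=0$. Let
\[
L_{t,W}:=\sup\Big\{\|x-y\|:[xy]\in\cG(\eta_t),\ \frac{x+y}2\in W\Big\},\qquad\sup\varnothing:=0,
\]
and let $G_W$ be a random variable with $\PP(G_W\le x)=\exp(-\vol(W)e^{-x})$, $x\in\RR$.

Our assumptions do not prevent many long edges from sharing one hole. We therefore call an edge of $\cG(\eta_t)$ \emph{locally longest} if no longer edge has its midpoint within distance $\rho_t:=t^{-1/d}\log t$ of its own. Given $\gamma$ and $b_t$, define
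\[
\xi_t:=\sum_{[xy]\text{ locally longest}}\delta_{\left(\frac{x+y}2,\ \gamma t\|x-y\|^d-b_t\right)}.
\]
Let $\zeta$ be a Poisson process on $\RR^d\times\RR$ with intensity measure $\dint z\,e^{-x}\dint x$. Point processes are considered with the vague topology, and $\mathrm d_{\rm Kol}$ denotes the Kolmogorov distance.

\begin{theorem}\label{th:main}
For every graph rule of class {\rm(G1)} or {\rm(G2)} there are $\gamma\in(0,\infty)$ and $b_t=(1+o(1))\log t$ such that, as $t\to\infty$,
\[
\xi_t\dto\zeta\qquad\text{and}\qquad\gamma tL_{t,W}^d-b_t\dto G_W\quad\text{for every window }W.
\]
Moreover, there are numbers $a_t\to1$ such that for every convex window $W$ and all large $T$,
\begin{equation}\label{eq:rate}
\frac1{\log T}\int_T^{T^2}\mathrm d_{\rm Kol}\big(a_t(\gamma tL_{t,W}^d-b_t),G_W\big)\,\frac{\dint t}t\le\frac C{\log T}.
\end{equation}
\end{theorem}

For class (G2), the constant $\gamma$ is the essential infimum of $\vol(S(\tau))/\|x-y\|^d$ over all tuples in $T_0,\ldots,T_k$. Our second result identifies it for class (G1) and describes the surroundings of the longest edge.

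A Borel set $V\subseteq\RR^d$ is a \emph{template} for $A$ if $\{z_1,\ldots,z_k\}\in A$ for every $k\in\NN$ and almost all $(z_1,\ldots,z_k)\in(\RR^d\setminus V)^k$. Thus a template is a region whose emptiness almost surely forces the edge $[x_0y_0]$. Put
\[
\gamma(A):=\inf\{\vol(V):V\text{ template}\},\qquad
\cM(A):=\{\vol|_{\RR^d\setminus V}:V\text{ template},\ \vol(V)=\gamma(A)\}.
\]
For each pair $\{x,y\}$ choose measurably an orientation-preserving similarity $\sigma_{xy}$ which maps it to $\{x_0,y_0\}$.

\begin{theorem}\label{th:shape}
For a rule of class {\rm(G1)}, the infimum $\gamma(A)$ is attained, and $\gamma=\gamma(A)$ in Theorem \ref{th:main}. Let $[xy]$ be the longest edge with midpoint in a window $W$, and let $O\supseteq\cM(A)$ be a vaguely open set of Radon measures on $\RR^d$. Then, with probability tending to one as $t\to\infty$,
\[
\frac1{t\|x-y\|^d}\sum_{z\in\eta_t\setminus\{x,y\}}\delta_{\sigma_{xy}(z)}\in O.
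\]
\end{theorem}

For example, $\gamma=\kappa_d/2^d$ for the Delaunay graphs of all orders. Neither heredity nor locality can be removed from the definition of (G1), see Remark \ref{rem:sharp}. Nevertheless, much remains true without heredity and isotropy. Theorem \ref{th:abstract} shows that for local rules the Gumbel law above is equivalent to the weak law $\gamma tL_{t,W}^d/\log t\to1$. Theorem \ref{th:most} shows that exponential tail bounds alone give a Gumbel law for all intensities outside a set of logarithmic density zero.

The price of this generality is that $b_t$ is not explicit. In the limit laws it may be replaced by the $e^{-1}$-quantile of $\gamma tL_{t,Q}^d$. For the graphs treated in \cite{SST}, that paper also provides the centring, the edge directions, the absence of clusters, and an error bound for each individual $t$. We do not recover these statements.

Section \ref{sec:tools} contains three results on Poisson processes of high intensity. The limit theorems for general graph rules are stated and proved in Section \ref{sec:abstract}. In Section \ref{sec:proofs} we check their hypotheses for both classes.

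\section{Rare events at high intensity}\label{sec:tools}

The first lemma upgrades logarithmic asymptotics to asymptotics for the logarithmic derivative.

\begin{lemma}\label{lem:hazard}
Let $H$ be a local event and $\lambda(s):=\PP_s(H)$. Assume that $\lambda(s)\ge e^{-Ks}$ for some $K$ and all large $s$. Put $u(s):=-\log(\lambda(s)/s)$ and $h:=u'$.
\begin{itemize}
\item[(a)] For all large $s$ one has $|h(s)|\le C$ and $\int_s^{2s}|h'(w)|\,\dint w\le C$.
\item[(b)] If $\lambda(s)=e^{-\gamma s+o(s)}$, then $h(s)\to\gamma$ as $s\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be determined by a ball $B$ of volume $v$. Conditioning on $\eta_s(B)$ gives
\[
\psi(s):=vs+\log\lambda(s)=\log\sum_{n\ge0}p_n\frac{(vs)^n}{n!}
\]
with numbers $p_n\in[0,1]$ which do not depend on $s$. The function $M(s):=s\psi'(s)$ is the conditional mean of $\eta_s(B)$ given $H$, and $sM'(s)$ is its conditional variance. So $M$ is non-negative and non-decreasing, and for $q>1$,
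\begin{equation}\label{eq:convex}
\frac{\psi(s)-\psi(s/q)}{\log q}\le M(s)\le\frac{\psi(qs)-\psi(s)}{\log q}.
\end{equation}
Since $(v-K)s\le\psi(s)\le vs$, the choice $q=2$ gives $M(s)\le Cs$. Furthermore,
\[
h(s)=v-\frac{M(s)-1}s,\qquad|h'(s)|\le\frac{M'(s)}s+\frac{M(s)+1}{s^2}.
\]
Together with $\int_s^{2s}M'(w)\,\dint w\le M(2s)$, this proves (a). In case (b) we have $\psi(s)/s\to v-\gamma$. Divide \eqref{eq:convex} by $s$, let $s\to\infty$, and then let $q\downarrow1$. This gives $M(s)/s\to v-\gamma$, and hence $h(s)\to\gamma$.
\end{proof}

Next, let $D$ be an event determined by the points in $(-m/2,m/2)^d$, where $m\ge2$ is an integer. For any event $E$ and $i\in\ZZ^d$ write $E_i:=\{\omega:\omega-i\in E\}$. Let $|i|$ be the maximum norm and $\prec$ the lexicographic order on $\ZZ^d$, and define the local event
\begin{equation}\label{eq:head}
H:=D\cap\bigcap_{j\prec0,\ |j|\le m}D_j^c.
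\end{equation}
For $J\subset\ZZ^d$ let $\partial J$ be the set of all $i\in J$ with $|i-j|\le m$ for some $j\notin J$.

\begin{lemma}\label{lem:poisson}
Put $p:=\PP_s(D)$ and $\lambda:=\PP_s(H)$. Then $p(1-Cp)\le C\lambda$ and $\lambda\le p$. For every event $E$ and every finite $J\subset\ZZ^d$,
\[
\Big|\PP_s\Big(\bigcap_{i\in J}E_i^c\Big)-e^{-\lambda\#J}\Big|\le\big(Cp^2+\PP_s(E\triangle D)\big)\#J+p\,\#\partial J.
\]
Here $C$ depends only on $d$ and $m$.
\end{lemma}

\begin{proof}
The events $D_i$ and $D_j$ are independent if $|i-j|>m$. So with probability at least $p(1-Cp)$, the event $D$ occurs and no $D_j$ with $m<|j|\le2m$ does. In that case $H_i$ occurs for the first $i$ with $|i|\le m$ such that $D_i$ occurs. This gives the first inequality, and the second is clear.

We use the following case of \cite[Theorem 1]{AGG}. Let $(Y_i)_{i\in J}$ be indicators, and suppose that $Y_i$ is independent of $(Y_j)_{j\notin J_i}$, where $i\in J_i\subseteq J$. Then
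\[
\Big|\PP\Big(\sum_iY_i=0\Big)-e^{-\sum_i\EE Y_i}\Big|\le\sum_i\sum_{j\in J_i}\EE Y_i\,\EE Y_j+\sum_i\sum_{j\in J_i\setminus\{i\}}\EE[Y_iY_j].
\]
Take for $Y_i$ the indicator of $H_i$, and $J_i:=\{j\in J:|i-j|\le3m\}$. If $0<|i-j|\le m$, then $H_i\cap H_j=\varnothing$. If $|i-j|>m$, then $\PP_s(H_i\cap H_j)\le p^2$. The right-hand side is therefore at most $Cp^2\#J$. Finally, if $i$ is the first index in $J$ for which $D_i$ occurs, then $H_i$ occurs or $i\in\partial J$. Replacing the $H_i$ by the $D_i$ thus costs at most $p\,\#\partial J$, and replacing these by the $E_i$ costs at most $\PP_s(E\triangle D)\#J$.
\end{proof}

The last result of this section concerns arbitrary measurable families of forbidden patterns. No locality or continuity is assumed.

\begin{proposition}\label{prop:LD}
Let $A$ be an event with $\varnothing\in A$, such that $\omega\in A$ if and only if all finite subsets of $\omega$ belong to $A$. Then $\PP_s(A)\ge e^{-\gamma(A)s}$ for all $s>0$, and
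\[
\lim_{s\to\infty}s^{-1}\log\PP_s(A)=-\gamma(A).
\]
If $\gamma(A)<\infty$, then $\cM(A)\ne\varnothing$, and for every vaguely open $O\supseteq\cM(A)$ there is $\gamma'>\gamma(A)$ such that $\PP(\eta_s\in A,\ s^{-1}\eta_s\notin O)\le e^{-\gamma's}$ for all large $s$. Here $s^{-1}\eta_s$ is the counting measure divided by $s$.
\end{proposition}

\begin{proof}
If $V$ is a template, the Mecke formula \cite[Theorem 4.4]{LP} shows that almost surely every finite subset of $\eta_s\setminus V$ belongs to $A$. Hence $\PP_s(A)\ge e^{-s\vol(V)}$, which is the lower bound.

For a Radon measure $\nu$ put $I(\nu):=\int(f\log f-f+1)\,\dint z$ if $\nu$ has a density $f$, and $I(\nu):=\infty$ otherwise. We use the upper bound in Sanov's theorem for Poisson processes: the sets $\{I\le K\}$ are vaguely compact, and
\begin{equation}\label{eq:Sanov}
\limsup_{s\to\infty}s^{-1}\log\PP(s^{-1}\eta_s\in F)\le-\inf_FI
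\end{equation}
for every vaguely closed set $F$. This follows from \cite[Theorem 4.5.3]{DZ} and exponential tightness, since $I$ is the Legendre transform of $g\mapsto\int(e^g-1)\,\dint z$ on $C_c(\RR^d)$.

Let $P_k$ be the set of $k$-tuples of distinct points with $\{z_1,\ldots,z_k\}\notin A$, and define
\[
\cA:=\{\nu:I(\nu)<\infty\text{ and }\nu^{\otimes k}(P_k)=0\text{ for all }k\in\NN\}.
\]

\paragraph{Step 1: the variational problem.}
A measure $\nu$ with density $f$ and $I(\nu)<\infty$ belongs to $\cA$ if and only if $\{f=0\}$ is a template. Moreover, $I(\nu)\ge\vol(\{f=0\})$, with equality if and only if $f\in\{0,1\}$ almost everywhere. Hence $\inf_{\cA}I=\gamma(A)$, and if this number is finite, the set of minimisers is $\cM(A)$.

We claim that $\cA\cap\{I\le K\}$ is compact. Let $\nu_n\to\nu$ vaguely, with $\nu_n$ in this set. The bound $I(\nu_n)\le K$ makes the densities of $\nu_n$, and therefore those of $\nu_n^{\otimes k}$, uniformly integrable on bounded sets. The vague convergence $\nu_n^{\otimes k}\to\nu^{\otimes k}$ thus extends to all bounded Borel sets. So $\nu^{\otimes k}(P_k)=0$, which proves the claim.

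\paragraph{Step 2: measures outside $\cA$.}
Let $I(\nu)<\infty$, $\nu\notin\cA$, and $K<\infty$. We construct an open neighbourhood $U$ of $\nu$ such that
\begin{equation}\label{eq:super}
\PP(\eta_s\in A,\ s^{-1}\eta_s\in U)\le e^{-Ks}\qquad\text{for all }s>0.
\end{equation}
There are $k\in\NN$, disjoint open balls $B_1,\ldots,B_k$, and a compact set $P\subseteq P_k\cap\prod_iB_i$ with $\theta:=\nu^{\otimes k}(P)/2>0$. Fix $c>\max_i\nu(\overline{B_i})$. Given $\varepsilon\in(0,1)$, choose a continuous function $\varphi$ with values in $[0,1]$ and compact support in $\prod_iB_i$, equal to one on $P$, such that $P':=\{\varphi>0\}\setminus P$ takes up at most a fraction $\varepsilon$ of the volume of $\prod_iB_i$. The set
\[
U:=\Big\{\nu':\int\varphi\,\dint(\nu')^{\otimes k}>\theta\text{ and }\nu'(\overline{B_i})<c\text{ for all }i\Big\}
\]
is an open neighbourhood of $\nu$.

Write $n_i:=\eta_s(B_i)$ and $n:=\min_in_i$. Among the $\prod_in_i$ tuples of points of $\eta_s$ in $\prod_iB_i$, let $Y$ be the fraction lying in $P'$. On the event in \eqref{eq:super}, no tuple lies in $P$, so more than $\theta s^k$ tuples lie in $P'$. As $n_i<cs$, this forces
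\[
n\ge\theta c^{1-k}s\qquad\text{and}\qquad Y\ge\theta':=\theta c^{-k}.
\]
Condition on $n_1,\ldots,n_k$, and list the points in each $B_i$ in independent random order as $X_{i,1},\ldots,X_{i,n_i}$. Let $Z$ be the number of $l\le n$ with $(X_{1,l},\ldots,X_{k,l})\in P'$. Then $Z$ is binomial with success probability at most $\varepsilon$, and $\EE[Z\mid\eta_s]=nY$. By the inequalities of Markov and Jensen, under this conditioning,
\[
\PP(Y\ge\theta')\le\varepsilon^{n\theta'}\EE[\varepsilon^{-nY}]\le\varepsilon^{n\theta'}\EE[\varepsilon^{-Z}]\le(2\varepsilon^{\theta'})^n.
\]
Since $\theta$, $c$, and $k$ do not depend on $\varepsilon$, a sufficiently small $\varepsilon$ gives \eqref{eq:super}.

\paragraph{Step 3: conclusion.}
Let $F$ be closed and $K<\inf_{F\cap\cA}I$. The compact set $F\cap\{I\le K\}$ does not meet $\cA$, so it is covered by finitely many open sets satisfying \eqref{eq:super}. The uncovered part of $F$ is closed, and $I>K$ on it. Applying \eqref{eq:Sanov} to this part and letting $K$ increase, we obtain
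\[
\limsup_{s\to\infty}s^{-1}\log\PP(\eta_s\in A,\ s^{-1}\eta_s\in F)\le-\inf_{F\cap\cA}I.
\]
Taking for $F$ the whole space gives the limit. By Step 1, the infimum on the right is attained whenever it is finite. So if $\gamma(A)<\infty$, then $\cM(A)\ne\varnothing$, and the infimum for $F=O^c$ is strictly larger than $\gamma(A)$.
\end{proof}

\section{Longest edges in general scale-invariant graphs}\label{sec:abstract}

\subsection{Results}

In this section $\cG$ is any graph rule. Let $E$ be the event that $\cG(\omega)$ has an edge of length greater than one with midpoint in $Q$. Our standing assumption is that there is a local event $D$ such that, as $s\to\infty$,
\begin{equation}\label{eq:local}
0<\PP_s(D)\to0\qquad\text{and}\qquad\varepsilon(s):=\frac{\PP_s(E\triangle D)}{\PP_s(D)}\to0.
\end{equation}

\begin{theorem}\label{th:abstract}
Assume \eqref{eq:local} and let $\gamma\in(0,\infty)$. The following statements are equivalent.
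\begin{itemize}
\item[(a)] $\PP_s(E)=e^{-\gamma s+o(s)}$ as $s\to\infty$.
\item[(b)] For some window $W$, $\gamma tL_{t,W}^d/\log t\to1$ in probability.
\item[(c)] There is $b_t=(1+o(1))\log t$ such that $\gamma tL_{t,W}^d-b_t\dto G_W$ for every window $W$.
\end{itemize}
If they hold, then $\xi_t\dto\zeta$. If in addition $\varepsilon(s)=O(s^{-2})$, then $b_t$ and $a_t\to1$ can be chosen such that \eqref{eq:rate} holds for every convex window.
\end{theorem}

\begin{theorem}\label{th:most}
Assume \eqref{eq:local}, and suppose that $e^{-Ks}\le\PP_s(E)\le e^{-s/K}$ for some $K>0$ and all large $s$. Then there are numbers $c_t>0$ and $s_t$, and a Borel set $\cN\subset(1,\infty)$ with
\[
\int_{\cN\cap[1,T]}\frac{\dint t}t=O(\log^{7/8}T),
\]
such that $c_t(tL_{t,W}^d-s_t)\dto G_W$ for every window $W$, as $t\to\infty$ outside $\cN$.
\end{theorem}

The equivalence in Theorem \ref{th:abstract} and Theorem \ref{th:most} use edges only through their midpoints and lengths. They hold with the same proofs for any family of pairs (location, size) which commutes with translations and dilations, such as the cells of a tessellation.

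\subsection{Preparatory estimates}

Choose $m$ such that $D$ is determined by $(-m/2,m/2)^d$, and let $H$ be given by \eqref{eq:head}. From now on,
\[
p(s):=\PP_s(D),\qquad\lambda(s):=\PP_s(H),\qquad u(s):=-\log(\lambda(s)/s),\qquad h:=u'.
\]
By \eqref{eq:local} and Lemma \ref{lem:poisson}, the ratios between $\PP_s(E)$, $p(s)$, and $\lambda(s)$ are bounded for large $s$. We write $\Phi_W$ for the distribution function of $G_W$.

\begin{lemma}\label{lem:cdf}
Let $W$ be a window. For all large $s$ and all $t>0$, with $r:=(s/t)^{1/d}$,
\[
\big|\PP(tL_{t,W}^d\le s)-\Phi_W(u(s)-\log t)\big|\le Cte^{-u(s)}\big(p(s)+\varepsilon(s)+\vol(\partial W+B^d(0,Cr))\big).
\]
In particular, if $s\to\infty$ and $u(s)-\log t\to x\in\RR$, then $\PP(tL_{t,W}^d\le s)\to\Phi_W(x)$.
\end{lemma}

\begin{proof}
Dilating $\eta_t$ by the factor $1/r$ gives a Poisson process with intensity $s$. Let $J^-$ and $J^+$ be the sets of those $i\in\ZZ^d$ for which $r(i+Q)$ is contained in $W$, respectively meets $W$. Then
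\[
\PP_s\Big(\bigcap_{i\in J^+}E_i^c\Big)\le\PP(L_{t,W}\le r)\le\PP_s\Big(\bigcap_{i\in J^-}E_i^c\Big).
\]
The cubes $r(i+Q)$ with $i\in J^+\setminus J^-$ or $i\in\partial J^\pm$ lie within distance $Cr$ of $\partial W$. Hence $\#\partial J^\pm$ and $|\#J^\pm-r^{-d}\vol(W)|$ are at most $r^{-d}\vol(\partial W+B^d(0,Cr))$. The inequality now follows from Lemma \ref{lem:poisson}, because $p(s)\le C\lambda(s)$ and $r^{-d}\lambda(s)=te^{-u(s)}$. In the last statement, $r^d\sim e^x\lambda(s)\to0$, so the error tends to zero.
\end{proof}

\subsection{Proofs of Theorem \ref{th:abstract} and Theorem \ref{th:most}}

\begin{proof}[Proof of Theorem \ref{th:abstract}]
We treat the three assertions in turn.

\paragraph{The equivalence.}
Clearly (c) implies (b). Assume (b) and put $t:=e^{u(s)}$, which tends to infinity with $s$. By Lemma \ref{lem:cdf}, $\PP(tL_{t,W}^d\le s)\to e^{-\vol(W)}\in(0,1)$. This is compatible with (b) only if $\gamma s/\log t\to1$. So $u(s)\sim\gamma s$, which is (a).

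Assume (a). Then $\lambda(s)=e^{-\gamma s+o(s)}$, and Lemma \ref{lem:hazard}(b) gives $h(s)\to\gamma$. In particular, $u$ is eventually increasing. For large $t$, let $s_t$ be the largest solution of $u(s_t)=\log t$, and put
\[
b_t:=\gamma s_t\sim\log t,\qquad a_t:=h(s_t)/\gamma\to1.
\]
For every $x\in\RR$ we have $u(s_t+x/\gamma)-\log t\to x$. Lemma \ref{lem:cdf} now gives (c).

\paragraph{The point process.}
Let $g\ge0$ be continuous with compact support in $W\times(b,\infty)$, where $W$ is a half-open cube and $b\in\RR$. Split $W$ into $n^d$ congruent half-open cubes $W_j$ with centres $w_j$, and put $X_j:=\gamma tL_{t,W_j}^d-b_t$.

For fixed $x$ let $s:=s_t+x/\gamma$ and $r:=(s/t)^{1/d}$, and evaluate the events $E_i$ and $D_i$ on $\eta_t$ dilated by $1/r$. We have $r^{-d}p(s)=O(1)$. By \eqref{eq:local}, with probability tending to one, $E_i$ and $D_i$ agree for all $i$ with $ri$ in a given bounded set. Also, any given $o(r^{-d})$ of these events all fail with probability tending to one. Thus, up to an event of vanishing probability, $X_j\le x$ holds if and only if no $D_i$ with $r(i+(-m/2,m/2)^d)\subseteq W_j$ occurs. The latter event depends only on $\eta_t\cap W_j$. It follows that the $X_j$ converge jointly to independent copies of $G_{W_j}$.

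Now take $x=b$, and call an edge \emph{long} if it is longer than $r$. Since $\rho_t\to0$, the probability that a long edge has its midpoint within distance $\rho_t$ of some $\partial W_j$ tends to zero. Since $\rho_t/r\to\infty$ and distant events $D_i$ are independent, the probability that some $W_j$ contains the midpoints of two long edges at distance more than $\rho_t$ is at most
\[
Cn^d\big(n^{-d}r^{-d}p(s)\big)^2+o(1)\le Cn^{-d}+o(1),
\]
with $C$ independent of $n$. Edge lengths are almost surely distinct, and the $X_j$ are finite with probability tending to one. Outside all these exceptional events, the long locally longest edges with midpoint in $W$ are exactly the longest edges of those $W_j$ for which $X_j>b$.

The expected number of such $j$ has limit at most $\vol(W)e^{-b}$. As $g$ is uniformly continuous, we obtain
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\Big|\EE e^{-\int g\,\dint\xi_t}-\EE e^{-\sum_jg(w_j,X_j)}\Big|=0.
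\]
As $t\to\infty$, the second expectation converges to
\[
\prod_j\Big(1-\vol(W_j)\int_b^\infty\big(1-e^{-g(w_j,x)}\big)e^{-x}\Phi_{W_j}(x)\,\dint x\Big).
\]
As $n\to\infty$, this tends to $\exp(-\iint(1-e^{-g(z,x)})e^{-x}\,\dint x\,\dint z)$, the Laplace functional of $\zeta$. Hence $\xi_t\dto\zeta$.

\paragraph{The error bound.}
Let $W$ be convex and $t$ large. On $[s_t/2,2s_t]$ we have $\gamma/2\le h\le2\gamma$. Consider the subinterval on which $|u(s)-\log t|\le\log\log t$. There $te^{-u(s)}\le\log t$, while $p(s)$, $\varepsilon(s)$, and $r$ are $O(\log^{-2}t)$. Since $\vol(\partial W+B^d(0,Cr))=O(r)$, Lemma \ref{lem:cdf} gives, uniformly on this subinterval,
\[
\PP(tL_{t,W}^d\le s)=\Phi_W(u(s)-u(s_t))+O(1/\log t).
\]
Put $y:=s-s_t$. The numbers $u(s)-u(s_t)$ and $h(s_t)y$ have the same sign and modulus at least $\gamma|y|/2$. They differ by at most $|y|\,|\int_{s_t}^s|h'(w)|\,\dint w|$. Since $\Phi_W'(x)\le Ce^{-|x|}$, it follows that
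\begin{equation}\label{eq:Kol}
\big|\PP(tL_{t,W}^d\le s)-\Phi_W(h(s_t)y)\big|\le\frac C{\log t}+C\int_{s_t/2}^{2s_t}e^{-\gamma|w-s_t|/4}|h'(w)|\,\dint w.
\end{equation}
At the two endpoints of the subinterval, $\Phi_W(u(s)-u(s_t))$ is within $C/\log t$ of $0$ and $1$, respectively. By monotonicity of distribution functions, \eqref{eq:Kol} therefore holds for all $s$. So its right-hand side bounds the Kolmogorov distance in \eqref{eq:rate}.

Finally, $\dint t/t=h(s_t)\,\dint s_t\le2\gamma\,\dint s_t$, and $s_{T^2}\le3s_T$ for large $T$. By Fubini's theorem, the integral in \eqref{eq:rate} is at most $C+C\int_{s_T/2}^{6s_T}|h'(w)|\,\dint w$. This is bounded by Lemma \ref{lem:hazard}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:most}]
Lemma \ref{lem:hazard}(a) applies, and $u(s)\ge s/(2K)$ for large $s$. Call a large $s$ \emph{bad} if
\[
|h(s)|\le s^{-1/8}\qquad\text{or}\qquad\int_{s-\sqrt s}^{s+\sqrt s}|h'(w)|\,\dint w\ge s^{-1/4}.
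\]
Integrated over $s\in[S,2S]$, the last integral gives at most $C\sqrt S$. So the points of the second kind in $[S,2S]$ have measure at most $CS^{3/4}$. The image under $u$ of the bad points in $[S,2S]$ has measure at most the integral of $|h|$ over them, which is $O(S^{7/8})$. Summing over dyadic $S\le2K\log T$ shows that $\cN:=\{e^{u(s)}:s\text{ bad}\}$ satisfies the asserted bound.

For large $t\notin\cN$, let $s_t$ be the largest solution of $u(s_t)=\log t$, and put $c_t:=h(s_t)$. Then $s_t\to\infty$, and $c_t\ge0$ by maximality. As $s_t$ is not bad, $c_t>s_t^{-1/8}$ and
\[
|h(w)-c_t|\le s_t^{-1/4}\le c_ts_t^{-1/8}\qquad\text{for }|w-s_t|\le\sqrt{s_t}.
\]
Hence $u(s_t+x/c_t)-\log t\to x$ for every $x\in\RR$, and Lemma \ref{lem:cdf} completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{th:main} and Theorem \ref{th:shape}}\label{sec:proofs}

By Theorem \ref{th:abstract}, Theorem \ref{th:main} follows once we have found a local event $D$ and $\gamma\in(0,\infty)$ with
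\begin{equation}\label{eq:goal}
\PP_s(D)=e^{-\gamma s+o(s)}\qquad\text{and}\qquad\PP_s(E\triangle D)=O(s^{-2})\,\PP_s(D).
\end{equation}
At this level of precision first moments suffice, as the next lemma shows.

\begin{lemma}\label{lem:first}
Let $B$ be a ball, $\ell\in\NN$, and $N:=\eta_s(B)$. Let $Z$ be an integer-valued function of $\eta_s$ with $0\le Z\le CN^\ell$ and $\EE Z\ge e^{-Ks}$ for some $K$ and all large $s$. Then, for large $s$,
\[
\PP(Z\ge1)\le\EE Z\le Cs^\ell\,\PP(Z\ge1).
\]
\end{lemma}

\begin{proof}
For $c>0$ we have $\EE Z\le C(cs)^\ell\,\PP(Z\ge1)+C\,\EE[N^\ell;N>cs]$. The last expectation is at most $\ell!\,e^{-cs}\EE e^{2N}=\ell!\exp(((e^2-1)\vol(B)-c)s)$. If $c$ is large, the second term is thus eventually smaller than $\EE Z/2$.
\end{proof}

\subsection{Rules of class (G1)}

By (ii) and (iv), the event $A$ satisfies the assumptions of Proposition \ref{prop:LD}. Put $\gamma:=\gamma(A)$. Since $\PP_s(A_R)\ge e^{-\kappa_dR^ds}$, property (iii) gives $\gamma<\infty$. Since $\PP_s(A)\ge e^{-\gamma s}$, property (iv) gives $\gamma>0$. Moreover, $A\subseteq A_R$, and both events have probability $e^{-\gamma s+o(s)}$.

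For $x,y\in\eta_t$ write $\eta_t^{xy}:=\sigma_{xy}(\eta_t\setminus\{x,y\})$. By invariance, $[xy]$ is an edge if and only if $\eta_t^{xy}\in A$. The Mecke formula and polar coordinates give, for measurable $g\ge0$,
\begin{equation}\label{eq:Mecke}
\EE\sum_{\{x,y\}\subset\eta_t:\ \frac{x+y}2\in W}g\big(t\|x-y\|^d,\eta_t^{xy}\big)=\frac{\kappa_dt\,\vol(W)}2\int_0^\infty\EE g(w,\eta_w)\,\dint w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main} for class {\rm(G1)}]
Let $Z$ count the pairs $\{x,y\}\subset\eta_s$ with midpoint in $Q$, $1<\|x-y\|\le2$, and $\eta_s^{xy}\in A_R$. The event $D:=\{Z\ge1\}$ is local. By \eqref{eq:Mecke},
\[
\EE Z=\frac{\kappa_ds}2\int_s^{2^ds}\PP_w(A_R)\,\dint w=e^{-\gamma s+o(s)}.
\]
Lemma \ref{lem:first} with $\ell=2$ gives $\PP_s(D)=e^{-\gamma s+o(s)}$ and $\EE Z\le Cs^2\PP_s(D)$. Using \eqref{eq:Mecke} again, together with (iii), we get
\begin{align*}
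\PP_s(D\setminus E)&\le\frac{\kappa_ds}2\int_s^{2^ds}\PP_w(A_R\setminus A)\,\dint w\le Cs^{-4}\,\EE Z\le Cs^{-2}\,\PP_s(D),\\
\PP_s(E\setminus D)&\le\frac{\kappa_ds}2\int_{2^ds}^\infty\PP_w(A)\,\dint w=e^{-2^d\gamma s+o(s)}.
\end{align*}
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape}]
We have just seen that $\gamma=\gamma(A)<\infty$, and the infimum is attained by Proposition \ref{prop:LD}. Take $\gamma'>\gamma$ from that proposition and fix $\gamma''\in(\gamma,\gamma')$. Consider the edges $[xy]$ with midpoint in $W$ for which $w:=t\|x-y\|^d\ge(\log t)/\gamma''$ and $w^{-1}\eta_t^{xy}\notin O$. By \eqref{eq:Mecke}, their expected number is at most
\[
Ct\int_{(\log t)/\gamma''}^\infty e^{-\gamma'w}\,\dint w\le Ct^{1-\gamma'/\gamma''}\to0.
\]
By Theorem \ref{th:main}, $(\log t)/\gamma''\le tL_{t,W}^d<\infty$ with probability tending to one. The claim follows.
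\end{proof}

\subsection{Rules of class (G2)}

\begin{proof}[Proof of Theorem \ref{th:main} for class {\rm(G2)}]
Let $\gamma$ be the minimum over $j$ of the essential infimum of $\vol(S(\tau))/\|x-y\|^d$ on $T_j$. It is finite because some $T_j$ has positive measure, and $\gamma\ge(2\alpha)^{-d}$ by \eqref{eq:fat}.

Let $T_j'$ consist of the $\tau\in T_j$ with $(x+y)/2\in Q$ and $\|x-y\|>1$. Let $\mu_j$ be the image of Lebesgue measure on $T_j'$ under $\tau\mapsto\vol(S(\tau))$. Then $\mu_j([0,\gamma))=0$, and $\mu_j([0,w])\le C(1+w)^{j+2}$ by \eqref{eq:fat}. For $\delta>0$ and some $j$, the set of $\tau\in T_j$ with $\vol(S(\tau))<(\gamma+\delta)\|x-y\|^d$ has positive measure. It is invariant under translations and dilations, so the same is true of its part with $(x+y)/2\in Q$ and $1<\|x-y\|<1+\delta$. Hence $\sum_j\mu_j$ charges every neighbourhood of $\gamma$.

Let $Z$ and $Z'$ count the vacant tuples of $\eta_s$ in $T_0',\ldots,T_k'$ with $\vol(S(\tau))\le2\gamma$ and $\vol(S(\tau))>2\gamma$, respectively. The Mecke formula gives
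\[
\EE Z=\sum_{j=0}^ks^{j+2}\int_{[0,2\gamma]}e^{-sw}\mu_j(\dint w)=e^{-\gamma s+o(s)},\qquad\EE Z'\le e^{-2\gamma s+o(s)}.
\]
By \eqref{eq:fat}, the event $D:=\{Z\ge1\}$ is local, and Lemma \ref{lem:first} applies with $\ell=k+2$. Since $D\subseteq E$ and $\PP_s(E\setminus D)\le\EE Z'$, we obtain \eqref{eq:goal}.
\end{proof}

\subsection{Examples and counterexamples}\label{sec:examples}

It remains to check that Examples \ref{ex:Del} and \ref{ex:MSF} belong to (G1). For (iii) it suffices to find a template $V$ and numbers $R\ge1$ and $K>\vol(V)$ with $\PP_s(A_R\setminus A)\le e^{-Ks+o(s)}$.

\paragraph{Delaunay graphs.}
The open balls and half-spaces with $x_0,y_0$ on their boundary are the sets $\{z:a(\|z\|^2-1/4)<\langle v,z\rangle\}$ with $a\ge0$, $v\perp y_0$, and $a^2+\|v\|^2=1$. This parameter set is compact, and containing at most $k$ points of a given finite set is a closed condition. The finite intersection property gives (ii).

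For $\rho>0$, the probability that some ball of radius $\rho$ with $x_0$ on its boundary contains at most $k$ points is $e^{-\kappa_d\rho^ds+o(s)}$. Indeed, for each $\delta>0$, every such ball contains one of finitely many fixed balls of radius $\rho-\delta$. On $A$ this event occurs with $\rho=1/2$. Since $B^d(0,1/2)$ is a template, we get $\gamma(A)=\kappa_d/2^d$, and (iv) holds.

On $A_R\setminus A$, one of the sets above has at most $k$ points in $B^d(0,R)$ but is not contained in $B^d(0,R)$. Its intersection with $B^d(0,R)$ then contains a ball of radius $R/4$ with $x_0$ on its boundary. So (iii) holds with $R=3$.

\paragraph{The minimal spanning forest.}
Properties (i), (ii), and (iv) are immediate, and $B^d(x_0,1)$ is a template. Take $R=3n+2$ and a grid of closed cubes with diameter $1/3$ and volume $v$. On $A_R\setminus A$ there is a path from $x_0$ to $y_0$ with steps shorter than one, and every such path leaves $B^d(0,R)$. For $1\le j\le n$, the first and the last vertex of the path with norm at least $3j$ lie in the connected shell $\{3j\le\|z\|\le3j+1\}$. If all cubes meeting this shell were occupied, we could join these two vertices through them and obtain a path inside $B^d(0,R)$. So each of the $n$ shells meets an empty cube, and different shells meet different cubes. Hence $\PP_s(A_R\setminus A)\le Ce^{-nvs}$, and (iii) holds once $nv>\kappa_d$.

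\begin{remark}\label{rem:sharp}
Locality cannot be dropped from (G1). Join $x$ and $y$ if, for every $n\in\NN$, the ball $B^d((x+y)/2,n\|x-y\|)$ contains at most $\kappa_dn^d$ other points. This rule satisfies (i) and (ii), and a union bound for small $s$ gives (iv). By the law of large numbers, $\PP_s(A)=0$ for $s>1$. So \eqref{eq:Mecke} shows that $tL_{t,W}^d\le1$ almost surely.

Heredity cannot be dropped either. Join $x$ and $y$ if the ball with diameter $[xy]$ contains no other point, and the number of points in the surrounding concentric shell of the same volume is a factorial. This rule is isotropic and has bounded range. With $v:=\kappa_d/2^d$ and $N_s$ Poisson with mean $vs$,
\[
\PP_s(A)=e^{-vs}\,\PP(N_s\in\{j!:j\in\NN\}),
\]
which lies between $vse^{-2vs}$ and $e^{-vs}$. By \eqref{eq:Mecke} and Lemma \ref{lem:first}, condition \eqref{eq:local} holds for the event $D$ that some edge with midpoint in $Q$ has length in $(1,2]$. The same two results and Poisson tail bounds give $\PP_s(E)\ge e^{-vs+o(s)}$ along $vs=j!$, and $\PP_s(E)\le e^{-2vs+o(s)}$ along $vs=j!\sqrt j$. By Theorem \ref{th:abstract}, the conclusion of Theorem \ref{th:main} fails for every $\gamma$, although Theorem \ref{th:most} still applies.
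\end{remark}

\end{document}
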